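\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimp}{\dim_P}
\newcommand{\dimh}{\dim_H}
\newcommand{\ld}{\underline{\mathrm{dens}}\,}
\newcommand{\ud}{\overline{\mathrm{dens}}\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\por}{por}

\title{Optimal dimension bounds from Dirichlet-type theorems}
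\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
Koivusalo and Ward recently showed that a Dirichlet-type theorem for a family of resonant sets in $\R^d$ forces the associated $\eps$-badly approximable set to have packing codimension at least $C\eps^d$. We prove a sharp form of this principle. Our bound is the root of an explicit Moran-type equation. It holds in the whole range of $\eps$ and has order $\eps^m$ when the resonant sets have codimension $m$. It is exactly optimal for infinite families of parameters, and always optimal up to replacing $\eps$ by $2\eps$. For every norm and all exponents we also identify the best constant $C$, as $\eps\to0$, as a covering density. The consequences include the following.
\begin{itemize}
\item In every $C^1$ submanifold of $\R^d$, the $\eps$-badly approximable points for the maximum norm have packing codimension at least $(\eps/2)^d/(d+1)$.
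\item The $\eps$-badly approximable $m\times n$ matrices have packing codimension at least $\frac{n}{m+n}\eps^m$, for all $0<\eps<1$.
\item The Koskela--Rohde bound for mean porous sets holds with constant $(1-2^{-d})/\log 2-o(1)$ as the porosity tends to zero. For the maximum norm this is best possible.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

A set with holes at many scales cannot have full dimension. To quantify this, fix a norm on $\R^d$, and let $\por(E,x,r)$ be the supremum of those $\alpha\ge0$ for which $B(x,r)\setminus E$ contains a ball of radius $\alpha r$. Put $\por(E)=\inf_{x\in E}\liminf_{r\to0}\por(E,x,r)$. The set $E$ is \textit{$(\alpha,\rho)$-mean porous} if, for each $x\in E$, the integers $\ell\ge1$ with $\por(E,x,2^{-\ell})\ge\alpha$ have lower density at least $\rho$. Koskela and Rohde \cite{KR} proved that the packing dimension of such a set satisfies
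\begin{equation}\label{eq:KR}
\dimp E\le d-C_d\,\rho\,\alpha^d,
\end{equation}
and that this is sharp up to the value of $C_d$. See \cite{Shm} for a survey.

In Diophantine approximation the holes come from Dirichlet's theorem. The basic example is the set of \textit{$\eps$-badly approximable points},
\[
\Bad_d(\eps)=\left\{x\in\R^d:\ \|x-p/q\|\ge\eps q^{-1-1/d}\ \text{ for all }(p,q)\in\Z^d\times\N\right\}.
\]
The union of these sets over $\eps>0$ has full Hausdorff dimension \cite{Jar,Sch}. After estimates by Weil \cite{Weil} and by Broderick and Kleinbock \cite{BK}, Simmons \cite{Sim} showed that $d-\dimh\Bad_d(\eps)$ is asymptotic to an explicit multiple of $\eps^d$. The case $d=1$ is due to Hensley \cite{Hen}.

An axiomatic route from Dirichlet-type statements to upper bounds for the dimension appears in \cite{Weil}. Koivusalo and Ward \cite[Theorem 2.1]{KW} gave a very general one. They assume only that a family of resonant sets satisfies a Dirichlet-type theorem along a set of levels of lower density $\sigma$. From \eqref{eq:KR} they deduce that the corresponding $\eps$-badly approximable set has packing codimension at least $C\sigma\eta^d$. Here $\eta\in(0,1)$ is the ratio of $\eps$ to the Dirichlet constant, and $C$ is a small constant containing the factor $8^{-d-1}C_d$.

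This paper determines how much that hypothesis gives. Our main result, Theorem~\ref{main}, replaces $C\eta^d$ by an explicit function $\gamma(\eta)$. It also improves the exponent $d$ to the codimension of the resonant sets. Theorems~\ref{thm:opt} and~\ref{thm:const} show that the result is optimal and find the best value of $C$. Here is one consequence.

\begin{theorem}\label{thm:manifold}
Let $v$ be the volume of the unit ball of the norm, and let $0<v\eps^d<4^d$. For every $C^1$ submanifold $\cM\subset\R^d$ of dimension $k\ge1$,
\[
\dimp\big(\Bad_d(\eps)\cap\cM\big)\le k-\frac{v}{(d+1)4^d}\,\eps^d .
\]
\end{theorem}

\begin{remark}
In \cite[Theorem 4.2]{KW} the manifold is $C^2$ with bounded derivatives, $\eps$ is small, and the constant depends on $\cM$. We do not claim that the constant in Theorem~\ref{thm:manifold} is optimal.
\end{remark}

Our proofs do not use \eqref{eq:KR}. We contract each Dirichlet neighbourhood into the hole at its centre and obtain a renewal inequality for the volume that survives. In the other direction, the method gives a sharp constant in \eqref{eq:KR}; see Theorem~\ref{thm:porous}.

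The general results are stated in \S\ref{sec:main}. The upper bounds are proved in \S\ref{sec:upper} and their optimality in \S\ref{sec:opt}. The applications are in \S\ref{sec:app}.

\section{Dirichlet systems and badly approximable sets}\label{sec:main}

We use the setting of \cite{KW}. A \textit{system} consists of an open set $\cU\subset\R^d$, a countable family $(R_\alpha)_{\alpha\in J}$ of subsets of $\R^d$, a height $h:J\to(0,\infty)$ with finite sublevel sets, and constants $a\ge0$ and $b,c_1,c_2>0$. Put
\[
\cB(\eps)=\left\{x\in\cU:\ \dist(x,R_\alpha)\ge\eps h(\alpha)^{-a-b}\ \text{ for all }\alpha\in J\right\}.
\]
Let $\cS(x)$ be the set of \textit{levels} $\ell\in\N$ for which some $\alpha\in J$ satisfies
\begin{equation}\label{eq:D}
\dist(x,R_\alpha)\le\frac{c_1}{h(\alpha)^a2^{b\ell}},\qquad h(\alpha)\le c_22^\ell .
\end{equation}
The system is \textit{Dirichlet along} $\cS\subset\N$ if $\cS\subset\cS(x)$ for every $x\in\cU$. It has \textit{codimension} $m\in\{1,\dots,d\}$ if each $R_\alpha$ is a union of affine subspaces of dimension $d-m$. Every system has codimension $d$, so the case $m=d$ involves no assumption. Throughout,
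\[
N=2^{a+b},\qquad \eta=\frac{\eps}{c_1c_2^b}\in(0,1),
\]
and $\ld$ and $\ud$ denote lower and upper density in $\N$.

For $t\ge0$ define
\[
\xi(t)=\max_{0\le u\le t}\left(2^{au}-\eta N^u\right),\qquad \lambda(t)=\lambda_\eta(t)=\eta+N^{-t}\xi(t).
\]
The maximum is attained at $u=\min(t,u_*)$, where $2^{-bu_*}=\min\{1,(a+b)\eta/a\}$, and $u_*=0$ if $a=0$. Thus $\lambda(t)=2^{-bt}$ for $t\le u_*$, and $\lambda(t)=\eta+\xi(u_*)N^{-t}$ for $t\ge u_*$. The function $\lambda$ decreases from $1$ to $\eta$, and $\lambda(t)\ge2^{-bt}$ for all $t$. Let $\gamma=\gamma(\eta)\in(0,1)$ be the solution of
\begin{equation}\label{eq:moran}
\sum_{k\ge1}\big(\lambda(k-1)^m-\lambda(k)^m\big)N^{k\gamma}=1 .
\end{equation}
With $w=N^\gamma$, summation by parts turns this into
\begin{equation}\label{eq:moran2}
(w-1)\sum_{k\ge0}\big(\lambda(k)^m-\eta^m\big)w^k=\eta^m .
\end{equation}
Since $\lambda(k)^m-\eta^m\asymp N^{-k}$, locally uniformly in $\eta$, the left side increases from $0$ to $\infty$ on $[1,N)$. Hence $\gamma$ exists, is unique, and is continuous in $\eta$.

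\begin{theorem}\label{main}
If a system of codimension $m$ is Dirichlet along $\cS$, then for all $0<\eps<c_1c_2^b$,
\[
\dimp\cB(\eps)\le d-\gamma(\eta)\,\ld\cS,\qquad \dimh\cB(\eps)\le d-\gamma(\eta)\,\ud\cS .
\]
Moreover, for all $0<\eta<1$,
\begin{equation}\label{eq:explicit}
\gamma(\eta)\ge-\log_N\big(1-(1-2^{-b})\eta^m\big)\ge\frac{1-2^{-b}}{\log N}\,\eta^m,
\end{equation}
with equality in the first step if $a=0$ and $m=1$. Finally,
\begin{equation}\label{eq:asymp}
\gamma(\eta)\sim\frac{1-2^{-bm}}{\log N}\,\eta^m\quad(\eta\to0),\qquad \gamma(\eta)\to1\quad(\eta\to1).
\end{equation}
\end{theorem}

Taking $m=d$ gives \cite[Theorem 2.1]{KW} with a constant independent of the dimension and the norm.

To discuss optimality, fix $a,b,m$ and the norm. For $0<\sigma\le1$ let $D(\eta,\sigma)$ be the supremum of $\dimp\cB(\eta c_1c_2^b)$ over all systems of codimension $m$ that are Dirichlet along a set of lower density at least $\sigma$. Set $\gamma(\eta)=1$ for $\eta\ge1$.

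\begin{theorem}\label{thm:opt}
Let $0<\eta<1$ and $0<\sigma\le1$.
\begin{enumerate}
\item For every norm, $\ d-\sigma\gamma(2\eta)\le D(\eta,\sigma)\le d-\sigma\gamma(\eta)$.
\item Suppose that $m=1$, or that the norm is the maximum norm. If $N$ is an integer and the numbers $N^k(\lambda(k-1)-\lambda(k))$, $k\ge1$, are integers of the same parity, then
\[
D(\eta,\sigma)=d-\sigma\gamma(\eta).
\]
These conditions hold if $N$ and $\eta(N-1)$ are integers and $\eta\ge a/(a+b)$. They also hold if $a=b\in\N$ and $\eta=2^{-bK-1}$ for an integer $K\ge2$.
\end{enumerate}
\end{theorem}

For instance, when $d=\sigma=1$, $a=0$, $N=3$ and $\eta=1/2$, the bound is $\log2/\log3$, the dimension of the middle-third Cantor set.

For general parameters the best constant is a covering density. Let $m=d$, and write $|\cdot|$ for Lebesgue measure. For a finite set $F\subset\N$, an \textit{$F$-covering} of a closed cube $Q$ is a finite family of pairs $(y,j)\in\R^d\times\R$ such that, for each $\ell\in F$, the closed balls
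\[
\overline B\big(y,2^{-b(\ell-j)}N^{-j}\big),\qquad j\le\ell,
\]
cover $Q$. Its \textit{cost} is $|Q|^{-1}\sum|B(y,N^{-j})|$, summed over the family. Let $\vartheta(F)$ be the infimum of the cost over all cubes and all $F$-coverings, and put
\[
\Theta(\sigma)=\inf\left\{\vartheta(F)/T:\ T\in\N,\ F\subset\{1,\dots,T\},\ \#F\ge\sigma T\right\}.
\]

\begin{theorem}\label{thm:const}
Let $m=d$. For every norm, all $a\ge0$, $b>0$ and all $0<\sigma\le1$,
\[
d-D(\eta,\sigma)\sim\frac{\Theta(\sigma)}{\log N}\,\eta^d\qquad(\eta\to0).
\]
We have $\Theta(\sigma)\ge\sigma(1-2^{-bd})$, with equality for the maximum norm when $2^a$ and $2^b$ are integers. If $a=0$ and $\theta$ is the translative covering density of the unit ball, then
\[
\sigma\theta(1-2^{-bd})\le\Theta(\sigma)\le\sigma\theta .
\]
\end{theorem}

\begin{remark}
We do not compute $D(\eta,\sigma)$ for all parameters. By the last assertion, even its first-order term determines $\theta$ as $b\to\infty$, so doing this would solve the sphere covering problem. The same assertion shows that Theorem~\ref{main} is not always attained, because $\theta>1$ for Euclidean balls when $d\ge2$.

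The inequalities \eqref{eq:D} are strict in \cite{KW}. Our examples satisfy the strict version after an arbitrarily small increase of $c_1$ and $c_2$.
\end{remark}

For small $\eta$, the bound of Theorem~\ref{main} holds to first order with no uniform Dirichlet hypothesis at all.

\begin{theorem}\label{thm:pointwise}
For $0<\tau<1$ there is $\eta_0=\eta_0(a,b,m,\tau)>0$ with the following property. For every system of codimension $m$, every $\eta<\eta_0$ and every $0<\sigma\le1$,
\[
\dimp\{x\in\cB(\eps):\ld\cS(x)\ge\sigma\}\le d-(1-\tau)\,\sigma\,\frac{1-2^{-bm}}{\log N}\,\eta^m .
\]
The same bound holds for $\dimh\{x\in\cB(\eps):\ud\cS(x)\ge\sigma\}$.
\end{theorem}

\subsection{Parallel sets and dimension}

Write $\Delta(E,r)=\{x:\dist(x,E)<r\}$ and $r_t=N^{-t}$. Suppose that $E$ is bounded and $|\Delta(E,cr_\ell)|\ll r_\ell^{\beta_\ell}$ for some $c>0$. Then the upper and lower box dimensions of $E$ are at most $d-\liminf\beta_\ell$ and $d-\limsup\beta_\ell$. They bound $\dimp E$ and $\dimh E$ respectively, and the latter two dimensions are countably stable; see \cite{Fal}.

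Our main tool is a localised form of Kneser's inequality for parallel sets \cite{Kne}, which Stach\'o \cite{Sta} extended to arbitrary norms. Contracting towards a nearest point is the classical way to prove such inequalities. An equation of the same shape as \eqref{eq:moran} appears in the work of K\"aenm\"aki and Suomala \cite[\S4]{KS}, where the holes are subcubes in a dyadic subdivision. The lemma lets us dispense with any such structure.

\begin{lemma}\label{lem:contract}
Let $R$ be a union of affine subspaces of dimension $d-m$, and let $r,s>0$. For every Borel set $X\subset\Delta(R,r+s)$,
\[
|X|\le(1+s/r)^m\,\big|\Delta(R,r)\cap\Delta(X,s)\big| .
\]
\end{lemma}

\begin{proof}
By inner regularity we may assume that $X$ is compact. Then $X$ is covered by finitely many sets $\Delta(L_i,r+s)$, where $L_i\subset R$ are affine subspaces of dimension $d-m$. Let $C_i$ be the set of $x$ for which $i$ is the least index minimising $\dist(x,L_i)$.

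Choose a Borel nearest point map $\pi_i$ onto $L_i$ that commutes with translations along $L_i$. For example, take the lexicographically least nearest point on a complement of $L_i$, and extend by translation. With $\kappa=r/(r+s)$, put
\[
T_i(x)=x+(1-\kappa)(\pi_i(x)-x).
\]
In affine coordinates $(u,z)\in\R^{d-m}\times\R^m$ in which $L_i=\{z=0\}$, this map has the form $(u,z)\mapsto(u+g(z),\kappa z)$. So it is a Borel bijection, and by Fubini's theorem it multiplies volume by $\kappa^m$.

Let $x\in X\cap C_i$ and $\delta=\dist(x,L_i)<r+s$. Then $\|T_ix-x\|=(1-\kappa)\delta<s$ and $\dist(T_ix,L_i)\le\kappa\delta<r$. For $i'\ne i$,
\[
\dist(T_ix,L_{i'})\ge\dist(x,L_{i'})-(1-\kappa)\delta\ge\kappa\delta,
\]
and the last inequality is strict if $i'<i$. Thus $T_ix\in C_i$. The sets $T_i(X\cap C_i)$ are therefore disjoint subsets of $\Delta(R,r)\cap\Delta(X,s)$, of total volume $\kappa^m|X|$.
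\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{thm:pointwise}}\label{sec:upper}

List the resonant sets as $R_1,R_2,\dots$ in order of non-decreasing height, and write the height of $R_i$ as $c_22^{j_i}$ with $j_i\in\R$. After dilating $\R^d$ by $c_2^a/c_1$, the set $\cB=\cB(\eps)$ consists of the $x\in\cU$ with $\dist(x,R_i)\ge\eta r_{j_i}$ for all $i$. Condition \eqref{eq:D} becomes
\begin{equation}\label{eq:Dnorm}
j_i\le\ell,\qquad \dist(x,R_i)\le2^{-b(\ell-j_i)}r_{j_i}=2^{a(\ell-j_i)}r_\ell .
\end{equation}
We keep this normalisation until the end of \S\ref{sec:opt}. Theorem~\ref{main} follows from a volume estimate.

\begin{proposition}\label{prop:volume}
Let the system have codimension $m$ and be Dirichlet along $\cS=\{\ell_1<\ell_2<\cdots\}$, with strict inequality for the distance in \eqref{eq:Dnorm}. Let $K\subset\cU$ be a closed ball, and let $H_i=\Delta(R_i,\eta r_{j_i})$. Then
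\[
V_n:=\Big|K\setminus\bigcup_{j_i\le\ell_n}H_i\Big|\ll N^{-\gamma n}.
\]
\end{proposition}

\begin{proof}
Fix $n$ and write $\ell=\ell_n$. For the finitely many $i$ with $j_i\le\ell$, put
\[
s_i=\xi(\ell-j_i)r_\ell,\qquad G_i=\Delta(R_i,\eta r_{j_i}+s_i)=\Delta\big(R_i,\lambda(\ell-j_i)r_{j_i}\big).
\]
As $\lambda(t)\ge2^{-bt}$, the sets $G_i$ cover $K$. Let $Z$ be the set of $x$ with $B(x,\xi(u_*)r_\ell)\subset K$. Then $|Z|\ge|K|-O(N^{-n})$, since $\ell\ge n$. Partition $Z$ into the sets
\[
X_i=(Z\cap G_i)\setminus\bigcup_{i'<i}G_{i'} .
\]
The key point is that $s_i$ is non-increasing in $i$. A point within distance $s_i$ of $H_{i'}$, with $i'<i$, therefore lies in $G_{i'}$. Hence
\begin{equation}\label{eq:new}
H_i\cap\Delta(X_i,s_i)\subset H_i\setminus\bigcup_{i'<i}H_{i'} .
\end{equation}
Also $\Delta(X_i,s_i)\subset K$. Lemma~\ref{lem:contract} now gives
\[
\eta^m|X_i|\le\lambda(\ell-j_i)^m\Big|(K\cap H_i)\setminus\bigcup_{i'<i}H_{i'}\Big| .
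\]

Put $\ell_0=-\infty$, $V_0=|K|$ and $\Lambda_k=\lambda(k)^m$. If $\ell_{q-1}<j_i\le\ell_q$, then $\ell-j_i\ge n-q$. Summing over $i$, we obtain the renewal inequality
\[
\eta^mV_0-O(N^{-n})\le\sum_{q=1}^n\Lambda_{n-q}(V_{q-1}-V_q).
\]
Sum by parts, using $\Lambda_0=1$ and $\Lambda_{n-1}-\eta^m=O(N^{-n})$. This gives
\[
V_n\le O(N^{-n})+\sum_{k=1}^{n-1}(\Lambda_{k-1}-\Lambda_k)V_{n-k}.
\]
The coefficients are non-negative. By \eqref{eq:moran}, the numbers $v_n=N^{\gamma n}V_n$ satisfy
\[
v_n\le O\big(N^{-(1-\gamma)n}\big)+\max_{q<n}v_q .
\]
Since $\gamma<1$, they are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\cS$ is infinite. Let $K\subset\cU$ be a closed ball, and let $E$ be the intersection of $\cB(\eps)$ with a smaller concentric ball. Apply Proposition~\ref{prop:volume} with $c_1$ slightly increased and $\eps$ slightly decreased, and let $\eta'<\eta$ be the resulting ratio. There is $c>0$ such that, for all $\ell\in\N$, the set $\Delta(E,cr_\ell)$ lies in $K$ and misses each of the smaller holes $H_i$ with $j_i\le\ell$. Therefore
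\[
|\Delta(E,cr_\ell)|\ll N^{-\gamma(\eta')\,\#(\cS\cap[1,\ell])}.
\]
Both dimension bounds follow by countable stability, on letting $\eta'\to\eta$.

It remains to estimate $\gamma$. From $\xi(k)\le(1-\eta)2^{ak}$ we get $\lambda(k)\le\eta+(1-\eta)2^{-bk}$. By convexity,
\begin{equation}\label{eq:dom}
\lambda(k)^m-\eta^m\le(1-\eta^m)2^{-bk},
\end{equation}
with equality if $a=0$ and $m=1$. Inserting this in \eqref{eq:moran2} gives
\[
\eta^m(1-2^{-b}w)\le(w-1)(1-\eta^m),
\]
an inequality which is trivial if $w\ge2^b$. It rearranges to $w^{-1}\le1-(1-2^{-b})\eta^m$, which is \eqref{eq:explicit}.

If $\eta\ge a/(a+b)$, then $\xi\equiv1-\eta$, and the same argument works with $N^{-1}$ in place of $2^{-b}$. Hence $\gamma\to1$ as $\eta\to1$.

As $\eta\to0$, the term $k=0$ of \eqref{eq:moran2} shows that $w\to1$, and $\lambda(k)\to2^{-bk}$ for each $k$. By \eqref{eq:dom} and dominated convergence, the sum in \eqref{eq:moran2} tends to $(1-2^{-bm})^{-1}$. This proves \eqref{eq:asymp}.
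\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
We repeat the argument with a weight that counts levels. Fix $0<\delta<1/4$ with $(1-\tau)\big(\frac{1+\delta}{1-2\delta}\big)^m<1$, and put
\[
\omega=(1-\tau)(1-2^{-bm})\eta^m,\qquad \eta'=(1-2\delta)\eta,\qquad H_i=\Delta(R_i,\eta'r_{j_i}).
\]
Let $K$ be a ball, $E=\cB\cap K$ and $E_\ell=\{x\in E:\ell\in\cS(x)\}$. Define
\[
\psi_\ell(x)=\max\Big\{0,\,1-\frac{\dist(x,E_\ell)}{\delta\eta r_\ell}\Big\},\qquad W_n=\exp\Big(\omega\sum_{\ell=1}^n\psi_\ell\Big),\qquad \Omega_n=\Delta(K,1)\setminus\bigcup_{j_i\le n}H_i .
\]
We claim that $I_n=\int_{\Omega_n}W_n$ is bounded when $\eta$ is small. With $Z_n=\{\psi_n>0\}$ and $A_n=\int_{\Omega_{n-1}\setminus\Omega_n}W_{n-1}$, we have
\begin{equation}\label{eq:incr}
I_n-I_{n-1}\le\omega\int_{Z_n}W_n-A_n .
\end{equation}

Let $n$ be large. For $j_i\le n$, put $s_i=(1+\delta)2^{-b(n-j_i)}r_{j_i}$, which is non-increasing in $i$. By \eqref{eq:Dnorm}, the sets $G_i=\Delta(R_i,\eta'r_{j_i}+s_i)$ cover $Z_n$. Partition $Z_n$ into the sets $X_i=(Z_n\cap G_i)\setminus\bigcup_{i'<i}G_{i'}$. Then \eqref{eq:new} holds as before.

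Points of $Z_n$ are at distance at least $(1-\delta)\eta r_{j_i}$ from $R_i$. So $X_i\ne\emptyset$ forces $s_i>\delta\eta r_{j_i}$, and hence $n-j_i<L:=b^{-1}\log_2(2/(\delta\eta))$. For such $i$, write $\lceil j_i\rceil=q=n-k$, so that $0\le k<L$. If $\|x-x'\|<s_i$, then $\|x-x'\|<2r_{q-1}$, and
\[
\sum_{\ell\le n}\psi_\ell(x)-\sum_{\ell\le q-1}\psi_\ell(x')\le k+1+\sum_{\ell\le q-1}\min\Big\{1,\frac{2r_{q-1}}{\delta\eta r_\ell}\Big\}\le L'.
\]
Here $L'=O(\log(1/\eta))$ depends only on $a,b,\delta,\eta$. Thus $W_n(x)\le e^{\omega L'}W_{q-1}(x')$. Applying Lemma~\ref{lem:contract} to the superlevel sets of $W_n$ in $X_i$ gives
\[
\omega\int_{X_i}W_n\le\beta_k\int_{H_i\cap\Delta(X_i,s_i)}W_{q-1},\qquad \beta_k=\omega e^{\omega L'}\Big(1+\frac{(1+\delta)2^{-bk}}{\eta'}\Big)^m .
\]
By \eqref{eq:new}, the domains on the right are disjoint subsets of $\Omega_{q-1}\setminus\Omega_q$. Hence
\[
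\omega\int_{Z_n}W_n\le\sum_{0\le k<L}\beta_kA_{n-k}.
\]
As $\eta\to0$, the sum $\sum_{k<L}\beta_k$ tends to $(1-\tau)\big(\frac{1+\delta}{1-2\delta}\big)^m<1$. Choose $\eta_0$ so that this sum is at most $1$ for $\eta<\eta_0$. Summing \eqref{eq:incr} over all large $n$ then proves the claim.

Now let $0<\sigma'<\sigma$ and $F_n=\{x\in E:\#(\cS(x)\cap[1,n])\ge\sigma'n\}$. The set $\Delta(F_n,\delta\eta r_n)$ lies in $\Omega_n$. On it we have
\[
\sum_{\ell\le n}\psi_\ell\ge\sigma'n-\sum_{\ell\le n}r_n/r_\ell=\sigma'n-O(1).
\]
So its volume is $O(e^{-\omega\sigma'n})$, and $F_n$ can be covered by $O(r_n^{-d}e^{-\omega\sigma'n})$ balls of radius $r_n$. It follows that $\dimp(\liminf F_n)$ and $\dimh(\limsup F_n)$ are at most $d-\omega\sigma'/\log N$. Let $\sigma'\to\sigma$ and exhaust $\R^d$ by balls $K$.
\end{proof}

\section{Proof of Theorems~\ref{thm:opt} and~\ref{thm:const}}\label{sec:opt}

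\subsection{From volume to self-similar examples}

The first lemma explains the role of $\lambda$: it measures how far a hole can reach if further resonant points are placed inside it.

\begin{lemma}\label{lem:subhole}
Let $j\le\ell$, $\|x-y\|\le\lambda(\ell-j)r_j$ and $u=\min(\ell-j,u_*)$. Then there is $y'$ with $\|x-y'\|\le2^{au}r_\ell$ and $B(y',\eta r_{\ell-u})\subset B(y,\eta r_j)$.
\end{lemma}

\begin{proof}
We have $\lambda(\ell-j)r_j=\eta(r_j-r_{\ell-u})+2^{au}r_\ell$. Take for $y'$ a point of $\overline B(y,\eta(r_j-r_{\ell-u}))$ nearest to $x$.
\end{proof}

We build the examples in $\R^m$, identified with the quotient of $\R^d$ by the last $d-m$ coordinate directions and given the quotient norm. Taking preimages turns a system in $\R^m$ into a system of codimension $m$ in $\R^d$, and adds $d-m$ to the dimension of a self-similar subset of $\cB$.

Fix a finite set $A\subset[0,\infty)$ containing $0$. For $\ell\in\Z$, call $E\subset\R^m$ \textit{$\ell$-thin} if for every $x\in\R^m$ there are $u\in A$ and $y\in\R^m$ with
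\[
\|x-y\|\le2^{au}r_\ell,\qquad B(y,\eta r_{\ell-u})\cap E=\emptyset .
\]
Suppose that $E$ is $\ell$-thin for all $\ell\in\cS$. For $j\in\N-A$, give the set $\{y:\dist(y,E)\ge\eta r_j\}$ height $2^j$. With $c_1=c_2=1$, this system is Dirichlet along $\cS$, and $\cB(\eta)\supset E$.

\begin{lemma}\label{lem:glue}
Fix $c,\beta>0$, $0<\sigma_0\le1$ and a bounded set $K\subset\R^m$. Suppose that for infinitely many $n$ there are a Borel set $X\subset K$ and a set $F\subset\{1,\dots,n\}$ such that $|X|\ge N^{-\beta n}$, $\#F\ge\sigma_0n$, and $\Delta(X,cr_n)$ is $\ell$-thin for all $\ell\in F$. Then $D(\eta,\sigma)\ge d-\beta\sigma/\sigma_0$ for $0<\sigma\le\sigma_0$.
\end{lemma}

\begin{proof}
Subsets of $\ell$-thin sets are $\ell$-thin, and scaling by $r_T$ replaces $\ell$ by $\ell+T$. We need two further observations.

First, $B_0=\overline B(0,1-\eta)$ is $\ell$-thin for $\ell\le0$: take $u=0$, and move $x$ radially outwards by $r_\ell$. Second, let $M=\max_{u\in A}(2^{au}+N^u)$. The ball $B(y,\eta r_{\ell-u})$ in the definition lies in $B(x,Mr_\ell)$. So a union of $\ell$-thin sets at mutual distances at least $2Mr_\ell$ is $\ell$-thin.

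Passing to a subset and translating, we may assume that $X\subset\frac12B_0$ and $|X|\gg N^{-\beta n}$. Fix $n_0\in\N$ with $r_{n_0}\le\min(c,\frac12)$, and put $n'=\lfloor n\sigma_0/\sigma\rfloor$ and $T=n'+n_0$. Let $x_1,\dots,x_P$ be a maximal $(2M+2)r_{n'}$-separated subset of $X$, so that $P\gg N^{mn'-\beta n}$. The maps $f_i(x)=x_i+r_Tx$ send $B_0$ to disjoint subsets of $B_0$. Their attractor $E$ has dimension
\[
\frac{\log P}{T\log N}\ge m-\frac{\beta\sigma}{\sigma_0}-o(1)\qquad(n\to\infty).
\]

The set $E$ is $\ell$-thin for $\ell\le0$, because $E\subset B_0$. It is $\ell$-thin for $\ell\in F$, because $E\subset\Delta(X,cr_n)$. For $\ell>n'$, the second observation applied to the pieces $f_i(E)$ shows that $E$ is $\ell$-thin whenever it is $(\ell-T)$-thin. By induction, $E$ is $\ell$-thin for all $\ell$ in
\[
\cS=\big(F\cup\{n'+1,\dots,T\}\big)+T\Z_{\ge0}.
\]
This set has density at least $(\sigma_0n+n_0)/(n'+n_0)\ge\sigma$.
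\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}}

The upper bounds are Theorem~\ref{main}. For the lower bounds we reverse the renewal inequality.

\begin{lemma}\label{lem:pack}
Let $Y_1,Y_2,\dots\subset\R^m$ be discrete sets invariant under a common lattice, and let $\mu_0>\mu_1>\dots>\eta$. Suppose that for every $\ell\in\N$, as $j$ runs over $1,\dots,\ell$ and $y$ over $Y_j$,
\begin{itemize}
\item[(a)] the closed balls $\overline B(y,\lambda(\ell-j)r_j)$ cover $\R^m$;
\item[(b)] the open balls $B(y,\mu_{\ell-j}r_j)$ are pairwise disjoint.
\end{itemize}
If $w=N^\beta>1$ and $(w-1)\sum_{k\ge0}(\mu_k^m-\eta^m)w^k>\eta^m$, then $D(\eta,\sigma)\ge d-\sigma\beta$.
\end{lemma}

\begin{proof}
Take $A=\{0,1,\dots,\lfloor u_*\rfloor,u_*\}$. By (b), the holes $B(y,\eta r_j)$, $y\in Y_j$, are disjoint. Let $g_j$ be the density of the union of those with index $j$, and let $V_n=1-\sum_{j\le n}g_j$.

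By (a) and Lemma~\ref{lem:subhole}, the complement of the holes with $j\le n$ is $\ell$-thin for $1\le\ell\le n$. In particular, the complement of all the holes has no Lebesgue density point, so $V_n=\sum_{j>n}g_j$.

By (b) we have $\sum_{j\le n}\mu_{n-j}^mg_j\le\eta^m$, that is,
\[
\sum_{j\le n}(\mu_{n-j}^m-\eta^m)g_j\le\eta^mV_n .
\]
Multiply by $w^n$ and sum over $n\ge1$. With $G=\sum_jg_jw^j>0$, this gives
\[
G\sum_{k\ge0}(\mu_k^m-\eta^m)w^k\le\frac{\eta^mG}{w-1}.
\]
So $G=\infty$, and $g_n\ge n^{-2}N^{-\beta n}$ for infinitely many $n$.

Put $c=(\mu_0-\eta)/3$. Let $X$ be the part, in a fixed bounded fundamental domain, of the union of the shells
\[
(\eta+c)r_n<\|x-y\|<(\mu_0-c)r_n,\qquad y\in Y_n .
\]
Then $|X|\gg g_n$. By (b), the set $\Delta(X,cr_n)$ misses all holes with $j\le n$. Now apply Lemma~\ref{lem:glue} with $\sigma_0=1$ and any exponent larger than $\beta$.
\end{proof}

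\textit{Proof of (1).} Suppose first that $\eta<1/2$. Fix a lattice whose non-zero vectors have norm at least $1$. Inductively, let $Y_\ell$ be a maximal lattice-invariant $r_\ell$-separated subset of the complement of the balls $\overline B(y,\lambda(\ell-j)r_j)$ with $j<\ell$ and $y\in Y_j$. Maximality gives (a).

Put $\mu_k=\frac12\lambda_{2\eta}(k)$. Then
\[
\mu_k+\mu_0N^{-k}=\eta+N^{-k}\max_{0\le u\le k}\Big(\frac{2^{au}+1}{2}-\eta N^u\Big)\le\lambda_\eta(k).
\]
So distinct points $y\in Y_j$ and $y'\in Y_{j+k}$, with $k\ge0$, satisfy
\[
\|y-y'\|\ge\lambda_\eta(k)r_j\ge\mu_kr_j+\mu_0r_{j+k}.
\]
Since $\mu_k$ decreases, (b) follows. By \eqref{eq:moran2} for $2\eta$, Lemma~\ref{lem:pack} applies to every $\beta>\gamma(2\eta)$.

If $\eta\ge1/2$, put $c=(1-\eta)/2$, and let $X$ be the part of the unit ball within $cr_n$ of a hyperplane through $0$. Then $|X|\gg r_n$. The set $\Delta(X,cr_n)$ is $\ell$-thin for $\ell\le n$, as one sees by moving $x$ away from the hyperplane by $r_\ell$. Lemma~\ref{lem:glue} applies with $\sigma_0=1$ and any $\beta>1$. \qed

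\medskip
For (2), and again in the next subsection, we use exact tilings.

\begin{lemma}\label{lem:tile}
Give $\R^m$ the maximum norm. Let $N$ be an integer, and let $1=\mu_0>\mu_1>\dots>0$ be such that the numbers $e_k=N^k(\mu_{k-1}-\mu_k)$ are integers of the same parity. Then there are $2r_1\Z^m$-invariant sets $Y_j$ such that, for every $\ell\in\N$, the cubes $\overline B(y,\mu_{\ell-j}r_j)$ with $j\le\ell$ and $y\in Y_j$ tile $\R^m$.
\end{lemma}

\begin{proof}
Take $Y_1=2r_1\Z^m$. Suppose that the cubes of level $\ell$ tile $\R^m$, and that the coordinates of all their faces lie in $z+2r_\ell\Z$ for some $z\in\R$. On passing to level $\ell+1$, the radius of a cube centred in $Y_j$ decreases by $e_{\ell+1-j}r_{\ell+1}$. By the parity assumption, the coordinates of the new faces all lie in $z+e_1r_{\ell+1}+2r_{\ell+1}\Z$. The shrunken cubes are therefore unions of cells of one grid of mesh $2r_{\ell+1}$. Let $Y_{\ell+1}$ be the set of centres of the remaining cells.
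\end{proof}

\textit{Proof of (2).} In both cases the quotient $\R^m$ is isometric to $\R^m$ with the maximum norm. Lemma~\ref{lem:tile} with $\mu_k=\lambda(k)$ gives (a) and (b). By \eqref{eq:moran2}, Lemma~\ref{lem:pack} applies to every $\beta>\gamma(\eta)$.

It remains to check the two families of examples. If $\eta\ge a/(a+b)$, then $e_k=(1-\eta)(N-1)$ for all $k$. If $a=b\in\N$ and $\eta=2^{-bK-1}$, then $u_*=K$. In this case $e_k=2^{bk}(2^b-1)$ for $k\le K$, and $e_k=2^{bK-1}(N-1)$ for $k>K$. These numbers are all even when $K\ge2$. \qed

\subsection{Proof of Theorem~\ref{thm:const}}

Write $\rho_j(\ell)=2^{-b(\ell-j)}r_j$. For $j\le\ell$, this is non-increasing in $j$ and at least $r_\ell$.

\medskip
\textit{Properties of $\vartheta$.} An $F$-covering can be repeated periodically, so the infimum $\vartheta(F)$ is approached on all sufficiently large cubes. Hence $\vartheta(F\cup F')\le\vartheta(F)+\vartheta(F')$. Also $\vartheta(\{\ell\})\le\theta$, so $\Theta(\sigma)\le\sigma\theta$. By adding $o(M)$ levels, we see that $\ld\cS\ge\sigma$ implies
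\begin{equation}\label{eq:theta}
\vartheta(\cS\cap[1,M])\ge(\Theta(\sigma)-o(1))M\qquad(M\to\infty).
\end{equation}

The balls that a pair $(y,j)$ contributes over all levels have total volume at most $|B(y,r_j)|/(1-2^{-bd})$. At each level the balls have total volume at least $|Q|$. If $a=0$ they are congruent, and have total volume at least $\theta|Q|$. This gives both lower bounds for $\Theta$.

For the maximum norm with $2^a,2^b\in\N$, Lemma~\ref{lem:tile} applies to $\mu_k=2^{-bk}$, since $e_k=2^{ak}(2^b-1)$. The cubes $\overline B(y,r_j)$, $y\in Y_j$, have density $1$ for $j=1$ and density $1-2^{-bd}$ for $j\ge2$. So $\vartheta(\{1,\dots,n\})\le1+n(1-2^{-bd})$, and $\Theta(\sigma)=\sigma(1-2^{-bd})$.

\medskip
\textit{Lower bound for $D$.} Fix $\tau>0$. Choose $T$, a set $F\subset\{1,\dots,T\}$ with $\#F\ge\sigma T$, and an $F$-covering of cost $\chi\le(\Theta(\sigma)+\tau)T$ in which all $j\le T$. Repeat it periodically. For $0\le i<k$, take a copy scaled by $r_{iT}$, with each $j$ replaced by $j+iT$. Translate these copies by independent random vectors, uniformly distributed in their period cubes.

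Put $\eta_1=(1+\tau)\eta$, with $\eta$ so small that $\chi\eta_1^d<1$. A given point misses all the balls $B(y,\eta_1r_j)$ with probability at least $(1-\chi\eta_1^d)^k$. So, for some choice of translations, the set $X$ of such points in the unit cube has at least this volume.

The set $\Delta(X,\tau\eta r_{kT})$ is $\ell$-thin for all $\ell\in F+\{0,T,\dots,(k-1)T\}$. Here $A$ consists of $0$ and the finitely many differences $\ell-j\ge0$ that occur in the $F$-covering. Lemma~\ref{lem:glue} with $n=kT$ and $\sigma_0=\sigma$ gives
\[
d-D(\eta,\sigma)\le\frac{-\log(1-\chi\eta_1^d)}{T\log N}.
\]
Divide by $\eta^d$, let $\eta\to0$, and then let $\tau\to0$.

\medskip
\textit{Upper bound for $D$.} Consider a system that is Dirichlet along $\cS$, where $\ld\cS\ge\sigma$. We may assume that the resonant sets are closed. Below, $o(1)$ refers to $\eta\to0$ and does not depend on the system. Put
\[
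\delta=\sqrt\eta,\qquad L=\lceil u_*+2\log_N(1/\eta)\rceil\asymp\log(1/\eta),
\]
and choose a real number $T\in[L^2,L^2+1]$ with $N^T\in\N$.

\smallskip
\textit{Claim. Let $Q\subset\cU$ be a closed cube of side $r_t$, and let $F=\cS\cap(t+L,t+T-L]$. If $Q$ is cut into cubes of side $r_{t+T}$, then a proportion at least $(1-o(1))\eta^d\vartheta(F)$ of them miss $\cB$.}
\smallskip

Let $Q'$ be the concentric cube of side $(1-\delta)r_t$. By \eqref{eq:Dnorm} and Lemma~\ref{lem:subhole}, for each $\ell\in F$ and $x\in Q'$ there is a pair $(y,j)$ with
\[
\ell-u_*\le j\le\ell,\qquad \|x-y\|\le\rho_j(\ell),\qquad B(y,\eta r_j)\cap\cB=\emptyset .
\]
By compactness, finitely many of these pairs cover $Q'$ at every level in $F$, once the radii $\rho_j(\ell)$ are enlarged by the factor $1+\delta$. The choice of $L$ gives $\eta^{-2}r_{t+T}\le r_j\le\eta^2r_t$. In particular, the holes $B(y,\eta r_j)$ lie in $Q$.

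Go through the pairs in order of increasing $j$, and keep a pair if its hole is disjoint from those already kept. Let $\Sigma$ be the sum of $|B(y,r_j)|$ over the kept pairs. Every pair $(y,j)$ satisfies $\|y-y'\|<2\eta r_{j'}$ for some kept pair $(y',j')$ with $j'\le j$. Its enlarged ball at level $\ell$ therefore lies in
\[
B\big(y',(1+\delta)\rho_{j'}(\ell)+2\eta r_{j'}\big).
\]
If $2\eta r_{j'}\le\delta\rho_{j'}(\ell)$, this is contained in $B(y',(1+2\delta)\rho_{j'}(\ell))$. Otherwise it is contained in $B(y',6\eta r_{j'}/\delta)$, whose radius exceeds $r_\ell$. In the second case, we cover that ball by balls of radius $r_\ell$ of total volume at most $(18\eta/\delta)^d|B(y',r_{j'})|$, and add their centres as new pairs with $j=\ell$. This is needed at most once for each kept pair and each level.

Now divide all centres by $1+2\delta$. The kept and added pairs form an $F$-covering of $(1+2\delta)^{-1}Q'$, so
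\[
\vartheta(F)(1+2\delta)^{-d}|Q'|\le\big(1+T(18\eta/\delta)^d\big)\Sigma=(1+o(1))\Sigma .
\]
The kept holes are disjoint, so their union has volume $\eta^d\Sigma\ge(1-o(1))\eta^d\vartheta(F)|Q|$. Each has radius at least $r_{t+T}/\eta$, and hence all but a proportion $O(\eta)$ of it is filled by subcubes contained in it. This proves the claim.

Let $E$ be the intersection of $\cB$ with a compact subset of $\cU$. Apply the claim with $t=iT$, for all $i\ge i_0$, to the grid cubes of side $r_{iT}$ that meet $E$. Write $F_i$ for the corresponding sets of levels. The number of grid cubes of side $r_{kT}$ meeting $E$ is
\[
\ll r_{kT}^{-d}\exp\Big(-(1-o(1))\eta^d\sum_{i_0\le i<k}\vartheta(F_i)\Big).
\]
Only $O(L)$ levels are omitted from each block. By subadditivity and \eqref{eq:theta}, the sum is at least $kT(\Theta(\sigma)-O(1/L))$ for all large $k$. Since $\Theta(\sigma)>0$, the upper box dimension of $E$ is at most $d-(1-o(1))\Theta(\sigma)\eta^d/\log N$. Countable stability completes the proof. \qed

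\section{Applications}\label{sec:app}

Classical Dirichlet-type theorems hold for all large real parameters, not only for powers of $2$. In that case the bound simplifies.

\begin{corollary}\label{cor:cont}
Let the system have codimension $m$. Suppose that there is $Q_0$ such that, for all real $Q\ge Q_0$ and all $x\in\cU$, some $\alpha$ satisfies $\dist(x,R_\alpha)\le c\,h(\alpha)^{-a}Q^{-b}$ and $h(\alpha)\le Q$. Then, for $0<\eps<c$,
\[
\dimp\cB(\eps)\le d-\frac{b}{a+b}\Big(\frac\eps c\Big)^m .
\]
\end{corollary}

\begin{proof}
For $s>0$, replace $(h,a,b)$ by $(h^{1/s},sa,sb)$. This does not change $\cB(\eps)$. Taking $Q=2^{s\ell}$ shows that the new system is Dirichlet along all large levels, with $c_1=c$ and $c_2=1$. Apply Theorem~\ref{main} with \eqref{eq:explicit}, and let $s\to0$.
\end{proof}

\subsection{Systems of linear forms}

Let $\Bad_{m,n}(\eps)$ be the set of real $m\times n$ matrices $X$ such that $\|Xq-p\|_\infty\ge\eps\|q\|_\infty^{-n/m}$ for all $p\in\Z^m$ and all non-zero $q\in\Z^n$. Its Hausdorff codimension has order $\eps^m$ as $\eps\to0$ \cite{Sim}. The framework of \cite{KW} gives only $\eps^{mn}$ here. Theorem~\ref{main} gives the correct exponent, with no smallness condition.

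\begin{theorem}
For all $0<\eps<1$, we have $\dimp\Bad_{m,n}(\eps)\le mn-\frac{n}{m+n}\,\eps^m$.
\end{theorem}

\begin{proof}
Use the operator norm induced by the maximum norms. Put $R_q=\{X:Xq\in\Z^m\}$ and $h(q)=\|q\|_\infty$. This system has codimension $m$, and
\[
\dist(X,R_q)=\min_{p\in\Z^m}\|Xq-p\|_\infty/\|q\|_\infty .
\]
By Dirichlet's theorem, Corollary~\ref{cor:cont} applies with $a=c=1$ and $b=n/m$.
\end{proof}

\subsection{Points on manifolds}

As in \cite{KW}, which relies on \cite{BLVV}, we apply Minkowski's theorem to a body stretched along the tangent space. A first-order approximation of the manifold is enough.

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Define $\Lambda>0$ by $\Lambda^k(\eps/2)^{d-k}v=2^d$, and fix $0<\delta<\eps/(2\Lambda)$. Near any of its points, $\cM$ is parametrised by a map $\phi:\cU_0\to\R^d$, where $\cU_0$ is a ball in the tangent space $V$ at that point, and
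\[
\|\phi(x)-\phi(x')-(x-x')\|\le\delta\|x-x'\|\qquad(x,x'\in\cU_0).
\]
Give $V$ the restricted norm, and let $\cU$ be the concentric open ball of half the radius.

Let $B$ be the closed unit ball of $\R^d$, and let $C=\Lambda(B\cap V)+\frac\eps2B$. Every section of $C$ parallel to $V$ that meets $\frac\eps2B$ contains a translate of $\Lambda(B\cap V)$. By the Brunn--Minkowski inequality, $B\cap V$ is the largest section of $B$ parallel to $V$. Hence Fubini's theorem gives $|C|\ge\Lambda^k(\eps/2)^{d-k}v=2^d$.

By Minkowski's theorem, for all large $Q$ and all $x\in\cU$ there are $p\in\Z^d$ and an integer $1\le q\le Q$ with $q\phi(x)-p\in Q^{-1/d}C$. Thus $\phi(x)-p/q=z+e$, where
\[
z\in V,\qquad \|z\|\le\Lambda q^{-1}Q^{-1/d},\qquad \|e\|\le\tfrac\eps2q^{-1-1/d}.
\]
For large $Q$, the point $x-z$ belongs to
\[
R_q=\left\{y\in\cU_0:\ \dist\big(\phi(y),q^{-1}\Z^d\big)\le(\eps/2+\delta\Lambda)q^{-1-1/d}\right\}.
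\]
So Corollary~\ref{cor:cont} applies in $V$, with $m=k$, $h(q)=q$, $a=1$, $b=1/d$ and $c=\Lambda$.

Put $\eps'=(\eps/2-\delta\Lambda)/(1+\delta)$. By the triangle inequality, $\cU\cap\phi^{-1}(\Bad_d(\eps))\subset\cB(\eps')$. The map $\phi$ is Lipschitz, and countably many sets $\phi(\cU)$ cover $\cM$. Therefore
\[
\dimp\big(\Bad_d(\eps)\cap\cM\big)\le k-\frac{(\eps'/\Lambda)^k}{d+1}.
\]
As $\delta\to0$, the quantity $(\eps'/\Lambda)^k$ increases to $v\eps^d/4^d<1$.
\end{proof}

\subsection{Porous and mean porous sets}

Bounds of the form $\dimp E\le d-C_d\por(E)^d$ go back to Martio and Vuorinen \cite{MV}. On the line, the exact bound is due to Salli \cite{Sal}. We obtain a constant independent of $d$, and a sharp form of \eqref{eq:KR}.

\begin{theorem}\label{thm:porous}
Let $E\subset\R^d$, with any norm.
\begin{enumerate}
\item We have $\dimp E\le d-\por(E)^d$.
\item If $E$ is $(\alpha,\rho)$-mean porous, then
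\[
\dimp E\le d-(1-o(1))\,\frac{1-2^{-d}}{\log2}\,\rho\,\alpha^d\qquad(\alpha\to0),
\]
uniformly in $E$ and $\rho$. For the maximum norm, the constant is best possible for every $\rho\in(0,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $0<\alpha<\por(E)$. By countable stability, we may assume that $\por(E,x,r)>\alpha$ for all $x\in E$ and all $r<r_0$. Put $R_\ell=\{y:\dist(y,E)\ge\alpha2^{-b\ell}\}$, with height $2^\ell$.

Let $r=2^{-b\ell}<r_0$. A point outside $R_\ell$ is within $\alpha r$ of a point of $E$, and that point is within $(1-\alpha)r$ of $R_\ell$. So the system is Dirichlet along all large levels, with $a=0$ and $c_1=c_2=1$. Also $E\subset\cB(\alpha)$. Apply Theorem~\ref{main} with \eqref{eq:explicit}, then let $b\to0$ and $\alpha\to\por(E)$.

(2) Use the same system with $b=1$ and with $\alpha$ replaced by any $\alpha'<\alpha$. Then $\ld\cS(x)\ge\rho$ for all $x\in E$, and the bound follows from Theorem~\ref{thm:pointwise}.

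Conversely, for the maximum norm, Theorem~\ref{thm:const} with $a=0$, $b=1$ and $\sigma=\rho$ gives normalised systems with
\[
\dimp\cB\ge d-(1+o(1))\,\frac{1-2^{-d}}{\log2}\,\rho\,\eta^d .
\]
By \eqref{eq:Dnorm}, we have $\por(\cB,x,(1+\eta)2^{-\ell})\ge\eta/(1+\eta)$ for all $x\in\cB$ and $\ell\in\cS$. Hence $(1+\eta)^{-1}\cB$ is $(\eta/(1+\eta),\rho)$-mean porous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLVV} V. Beresnevich, L. Lee, R. C. Vaughan and S. Velani, \textit{Diophantine approximation on manifolds and lower bounds for Hausdorff dimension}, Mathematika 63 (2017).

\bibitem{BK} R. Broderick and D. Kleinbock, \textit{Dimension estimates for sets of uniformly badly approximable systems of linear forms}, Int. J. Number Theory 11 (2015).

\bibitem{Fal} K. Falconer, \textit{Fractal Geometry: Mathematical Foundations and Applications}, 3rd ed., Wiley, 2014.

\bibitem{Hen} D. Hensley, \textit{Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}, J. Number Theory 40 (1992).

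\bibitem{Jar} V. Jarn\'ik, \textit{Zur metrischen Theorie der diophantischen Approximationen}, Prace Mat.-Fiz. 36 (1928--29).

\bibitem{KS} A. K\"aenm\"aki and V. Suomala, \textit{Nonsymmetric conical upper density and $k$-porosity}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem{Kne} M. Kneser, \textit{\"Uber den Rand von Parallelk\"orpern}, Math. Nachr. 5 (1951).

\bibitem{KW} H. Koivusalo and B. Ward, \textit{Porosity in Diophantine approximation}, arXiv:2611.00257 (2026).

\bibitem{KR} P. Koskela and S. Rohde, \textit{Hausdorff dimension and mean porosity}, Math. Ann. 309 (1997).

\bibitem{MV} O. Martio and M. Vuorinen, \textit{Whitney cubes, $p$-capacity, and Minkowski content}, Exposition. Math. 5 (1987).

\bibitem{Sal} A. Salli, \textit{On the Minkowski dimension of strongly porous fractal sets in $\R^n$}, Proc. London Math. Soc. 62 (1991).

\bibitem{Sch} W. M. Schmidt, \textit{Badly approximable systems of linear forms}, J. Number Theory 1 (1969).

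\bibitem{Shm} P. Shmerkin, \textit{Porosity, dimension, and local entropies: a survey}, Rev. Un. Mat. Argentina 52 (2011).

\bibitem{Sim} D. Simmons, \textit{A Hausdorff measure version of the Jarn\'ik--Schmidt theorem}, Math. Proc. Cambridge Philos. Soc. 164 (2018).

\bibitem{Sta} L. L. Stach\'o, \textit{On the volume function of parallel sets}, Acta Sci. Math. (Szeged) 38 (1976).

\bibitem{Weil} S. Weil, \textit{Jarn\'ik-type inequalities}, Proc. London Math. Soc. 110 (2015).

\end{thebibliography}

\end{document}
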